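\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rS}{r\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{A short derivation of the fluid model\\ for aligning particles with strong self-propulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a kinetic model of swarming in which alignment is fast, and self-propulsion and friction are faster still. Bostan and Carrillo showed by a formal expansion that the limit is a von Mises--Fisher distribution on a velocity sphere, whose density and orientation obey the equations of self-organized hydrodynamics. We give a short proof of their theorem, in every dimension $d\ge2$ and with the same constants. The kinetic equation is tested against one vector field, the sum of a generalized collision invariant and an explicit corrector. The singular terms cancel exactly, and the remaining term vanishes in the limit by parity. The argument also applies to actual solutions whose moments converge together with their first derivatives. In that case it requires no expansion and no assumption on the particles at rest.
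\end{abstract}

\section{Introduction}

Birds in a flock and fish in a school tend to keep a preferred speed and to imitate the motion of their neighbors. The Vicsek model \cite{Vic} imposes the speed as a constraint. One may instead let it result from self-propulsion and friction, and describe imitation by a relaxation of Cucker--Smale type \cite{CS}. For a particle density $f(t,x,v)$, with $x,v\in\R^d$ and $d\ge2$, these mechanisms are represented by
\[
a(v)=(\alpha-\beta|v|^2)v,\qquad
Q(f)=\Div_v\{f(v-u[f])+\sigma\nabla_vf\},\qquad
u[f]=\frac{\pair fv}{\pair f1}.
\]
Here $\alpha,\beta,\sigma>0$, and the brackets denote duality in $v$. The preferred speed is $r=\sqrt{\alpha/\beta}$. We study the limit $\eps\searrow0$ of
\begin{equation}\label{kin}
\partial_tf^\eps+\Div_x(vf^\eps)+\frac1{\eps^2}\Div_v(af^\eps)=\frac1\eps Q(f^\eps),
\qquad f^\eps(0)=f^{\rm in}.
\end{equation}

When the velocities are constrained to a sphere from the start, there is only one singular term. The fluid limit, called Self-Organized Hydrodynamics (SOH), was found by Degond and Motsch \cite{DM}, who introduced generalized collision invariants for this purpose. See \cite{F,DFL} for arbitrary dimensions and phase transitions, and \cite{JXZ} for a convergence theorem. The reduction to the sphere by strong friction was studied in \cite{BC13}. The simultaneous limit \eqref{kin} is the subject of Bostan and Carrillo \cite{BC}, and we know of no other proof of their result. The later works \cite{ABCD,BC20} put friction and alignment at the same order, so that again there is a single singular scale.

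The theorem of \cite{BC} is formal, as its authors point out: convergence is assumed and the limit is identified. They insert $f^\eps=f+\eps f^{(1)}+\eps^2f^{(2)}+\cdots$ in \eqref{kin}, neglect the particles at rest at every order, and work with the equations
\begin{equation}\label{hier}
\begin{gathered}
\Div_v(af)=0,\qquad \Div_v(af^{(1)})=Q(f),\\
\partial_tf+\Div_x(vf)+\Div_v(af^{(2)})=\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}Q(f+\eps f^{(1)}).
\end{gathered}
\end{equation}
We do not prove the existence of the limit either, so we begin by fixing its meaning. Let $C_b^\infty$ be the space of functions of $v$ which are bounded together with all their derivatives. A \emph{particle density} is a family of non negative measures $f(t,x)$ on $\R^d$, with finite mass and first moment, whose moments $\pair f\phi$ and $\pair f{v\phi}$, $\phi\in C^\infty_b$, are $C^1$ functions of $(t,x)\in\,]0,T[\,\times\R^d$. Here $0<T\le+\infty$.

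\begin{defi}\label{def}
For a particle density $f$, we write $f=\lim_{\eps\searrow0}f^\eps$ in either of the following cases.
\begin{itemize}
\item[(A)] \emph{Formal limit.} At each $(t,x)$, the equations \eqref{hier} hold for some distributions $f^{(1)},f^{(2)}$ in $v$, and $f,f^{(1)},f^{(2)}$ have compact support in $\R^d\setminus\{0\}$.
\item[(B)] \emph{Limit of solutions.} The $f^\eps$ are particle densities which satisfy \eqref{kin} when tested against any $\phi\in C_b^\infty$ with $|v|^2|\nabla\phi|$ bounded. Their moments converge pointwise to those of $f$, together with the first derivatives in $(t,x)$.
\end{itemize}
\end{defi}

Case (A) contains the setting of \cite{BC}, see Remark \ref{setting}. Case (B) is an addition. In both cases we put $\rho=\pair f1$, $u=u[f]$, and we leave aside vacuum and initial layers:
\begin{equation}\label{conv}
\rho>0,\qquad u[f^{\rm in}]\neq0,\qquad
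\lim_{t\searrow0}(\rho,u)(t,x)=\big(\pair{f^{\rm in}(x)}1,\,u[f^{\rm in}(x)]\big).
\end{equation}
These conventions are implicit in \cite{BC}. The statement there divides by $\rho$ and by $|\pair{f^{\rm in}}v|$, and its initial conditions come from using the expansion down to $t=0$.

The limit is described by the von Mises--Fisher densities on $\rS$ and by their order parameter,
\[
M_\xi(\omega)=\frac{e^{\xi\cdot\omega/r}}{\int_{\rS}e^{\xi\cdot\omega'/r}\dd\omega'},\quad \xi\in\R^d,
\qquad
\lambda(l)=\frac{\int_0^\pi\cos\theta\,e^{l\cos\theta}\sin^{d-2}\theta\dd\theta}{\int_0^\pi e^{l\cos\theta}\sin^{d-2}\theta\dd\theta}.
\]
We handle $Q$ by duality, through
\[
\pair{Q(F)}\phi=\pair F{L_{u[F]}\phi},\qquad L_u=\sigma\Delta_v+(u-v)\cdot\nabla_v .
\]
Functions on $\rS$ are always extended to $\R^d\setminus\{0\}$ as homogeneous functions of degree zero, so they are annihilated by $a\cdot\nabla_v$. The next two propositions are known \cite{FL,BC}, and we include brief proofs.

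\begin{pro}\label{root}
The function $\lambda(l)/l$ decreases strictly from $1/d$ to $0$ on $]0,+\infty[$. Hence, if $0<\sigma/r^2<1/d$, the equation $\lambda(l)=\sigma l/r^2$ has exactly one positive solution.
\end{pro}

\begin{pro}\label{equi}
Let $F$ be a non negative measure on $\rS$, with mass $\rho>0$ and mean velocity $u$. Assume that $\pair F{L_u\psi}=0$ for all $\psi\in C^\infty(\rS)$. Then $F=\rho M_{ru/\sigma}\dd\omega$, and $l=r|u|/\sigma$ satisfies $\lambda(l)=\sigma l/r^2$.
\end{pro}

The difficulty lies in the equation for the orientation. Momentum is not conserved. The invariants of \cite{DM} cancel the collision term only for measures carried by the sphere, and the defect off the sphere is multiplied by $1/\eps$. The next proposition removes this defect. For $u\ne0$, let $P_u$ be the orthogonal projection onto $u^\perp$. We call a scalar or vector function $\phi$ \emph{odd} if $\phi(v-2P_uv)=-\phi(v)$. Differential operators act on vector fields componentwise.

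\begin{pro}\label{key}
There are odd vector fields $\psi_u,\varphi_u\in C^\infty(\R^d\setminus\{0\};\R^d)$, which depend continuously on $u\neq0$ in the topology of this space, such that for every $\eps>0$
\begin{equation}\label{keyid}
\Big(\frac1{\eps^2}\,a\cdot\nabla_v+\frac1\eps L_u\Big)(\psi_u+\eps\varphi_u)=-\frac1\eps P_uv+L_u\varphi_u .
\end{equation}
\end{pro}

Choose $u=u[f^\eps]$ and integrate \eqref{keyid} against $f^\eps$. The first term on the right gives exactly zero. The second is odd, so it gives zero in the limit. This is how we obtain the following result, which in case (A) is Theorem 1.1 of \cite{BC}.

\begin{theorem}\label{main}
Let $d\ge2$ and $0<\sigma/r^2<1/d$, and let $l$ be the positive solution of $\lambda(l)=\sigma l/r^2$. Let $f^{\rm in}$ be a non negative bounded measure on $\R^d\times\R^d$, and let $f=\lim_{\eps\searrow0}f^\eps$, with the conventions \eqref{conv}. Then $f=\rho M_{l\Omega}\dd\omega$ on $\rS$, where $|\Omega(t,x)|=1$ and
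\begin{gather}
\partial_t\rho+\Div_x\Big(\rho\,\frac{l\sigma}r\,\Omega\Big)=0,\label{mass}\\
\partial_t\Omega+k_d\,r\,(\Omega\cdot\nabla_x)\Omega+\frac rl\,(I_d-\Omega\otimes\Omega)\frac{\nabla_x\rho}\rho=0,\label{orient}\\
\rho(0,x)=\pair{f^{\rm in}(x)}1,\qquad
\Omega(0,x)=\frac{\pair{f^{\rm in}(x)}v}{|\pair{f^{\rm in}(x)}v|}.\label{init}
\end{gather}
The constant is
\[
k_d=\frac{\int_0^\pi e^{l\cos\theta}\chi(\cos\theta)\cos\theta\,\sin^{d-1}\theta\dd\theta}{\int_0^\pi e^{l\cos\theta}\chi(\cos\theta)\sin^{d-1}\theta\dd\theta},
\]
where $\chi\in C([-1,1])\cap C^2(]-1,1[)$ is the unique solution, with $\chi(\pm1)=0$, of
\begin{equation}\label{ode}
-\frac\sigma{r^2}\frac{\mathrm d}{\mathrm dc}\Big\{e^{lc}(1-c^2)^{\frac{d-1}2}\chi'\Big\}
+(d-2)\frac\sigma{r^2}e^{lc}(1-c^2)^{\frac{d-5}2}\chi
=re^{lc}(1-c^2)^{\frac{d-2}2}.
\end{equation}
\end{theorem}

The proof in \cite{BC} averages the equations along the friction flow and linearizes the averaged collision operator. It classifies the invariants of the linearized operator through the spectrum of a covariance matrix, which requires Bessel functions and a differential inequality for $\lambda$. It then determines part of $f^{(1)}$ and evaluates its contribution by differentiating integrals over spheres of variable radius. The identity \eqref{keyid} makes all these steps unnecessary.

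Several ingredients come from earlier work. On the sphere, $\psi_u$ is the generalized collision invariant of \cite{DM,F,DFL}, and attaching it to the mean direction of $f^\eps$ is the method of those papers. Its use in vector form, combined with parity in the final moment computation, is by now common, see for instance \cite{DMA}. The duality argument for Proposition \ref{equi} and the symmetry argument in Lemma \ref{profile} are condensed from \cite{BC}. Adding a corrector is the classical perturbed test function method \cite{K,E}, and radial equations like the one solved by $\varphi_u$ appear in \cite{BC13,BC}. Our contribution is the identity \eqref{keyid} with its explicit odd corrector, and the estimate which gives case (B).

Section \ref{S2} treats the equilibria. The invariant and its corrector are constructed in Section \ref{S3}. Section \ref{S4} proves Theorem \ref{main} in case (A), which completes the proof of the result of \cite{BC}. The Appendix is needed only for case (B).

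\section{The equilibria on the velocity sphere}\label{S2}

For $\psi\in C^\infty(\rS)$, $\omega\in\rS$ and $s>0$, homogeneity gives
\begin{equation}\label{polar}
(L_u\psi)(s\omega)=\frac\sigma{s^2}\Delta_\omega\psi(\omega)+\frac1s\,u\cdot\nabla_\omega\psi(\omega).
\end{equation}
On the sphere, $L_u$ therefore reduces to
\[
A_u\psi=\sigma\Delta_\omega\psi+u\cdot\nabla_\omega\psi
=\frac\sigma{M}\,\Div_\omega(M\nabla_\omega\psi),\qquad M=M_{ru/\sigma}.
\]
One standard solvability statement provides both the equilibria and the invariant.

\begin{lemma}\label{poisson}
For $u\in\R^d$ and $h\in C^\infty(\rS)$, the equation
\begin{equation}\label{poi}
-A_u\psi+\int_{\rS}\psi\dd\omega=h
\end{equation}
has a unique solution $\psi\in C^\infty(\rS)$. It depends continuously on $(u,h)$, and $\int\psi\dd\omega=\int hM\dd\omega$.
\end{lemma}

\begin{proof}
The last identity follows by integrating \eqref{poi} against $M$. If $h=0$ and $\psi\in H^2$, it gives $\int\psi\dd\omega=0$ and $A_u\psi=0$. Then $\int M|\nabla_\omega\psi|^2\dd\omega=0$, and so $\psi=0$. For every $m\ge0$, the left side of \eqref{poi} is thus an injective compact perturbation of the isomorphism $1-\sigma\Delta_\omega:H^{m+2}\to H^m$. It is invertible by the Fredholm alternative. Since it is affine in $u$, its inverse is continuous in $u$. We conclude by the Sobolev embeddings.
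\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
Integrating \eqref{poi} against $F$ gives $\pair Fh=\rho\int hM\dd\omega$ for every smooth $h$, that is, $F=\rho M\dd\omega$. If $u\neq0$, the choice $h=\omega\cdot u/|u|$ gives $|u|=r\lambda(r|u|/\sigma)$, which is the stated relation. If $u=0$, the relation holds because $\lambda(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{root}]
An integration by parts gives
\[
(d-1)\frac{\lambda(l)}l=\frac{\int_0^\pi e^{l\cos\theta}\sin^d\theta\dd\theta}{\int_0^\pi e^{l\cos\theta}\sin^{d-2}\theta\dd\theta}=1-\mathbb E_l[c^2],
\]
where $\mathbb E_l$ is the mean for the probability on $]0,1[$ proportional to $\cosh(lc)(1-c^2)^{(d-3)/2}\dd c$. The derivative of $\mathbb E_l[c^2]$ in $l$ is the covariance of $c^2$ and $c\tanh(lc)$. It is positive for $l>0$, since both functions increase strictly. Moreover $\mathbb E_0[c^2]=1/d$, this being the mean square of a coordinate on the unit sphere. Thus $\lambda(l)/l$ decreases strictly from $1/d$. It tends to $0$ because $|\lambda|\le1$.
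\end{proof}

\section{The collision invariant and its corrector}\label{S3}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\psi_u$ solve \eqref{poi}, componentwise, with $h=P_u\omega$. Since $\int P_u\omega\,M\dd\omega=0$ by symmetry, $\psi_u$ has zero mean and
\begin{equation}\label{gci}
-A_u\psi_u=P_u\omega .
\end{equation}
Uniqueness in Lemma \ref{poisson} gives
\begin{equation}\label{sym}
u\cdot\psi_u=0,\qquad \psi_u(\mathcal O\omega)=\mathcal O\psi_u(\omega)
\quad\text{for all orthogonal $\mathcal O$ with $\mathcal Ou=u$.}
\end{equation}
Taking $\mathcal O=I_d-2P_u$ shows that $\psi_u$ is odd. So is $(u\cdot\nabla_\omega)\psi_u$, because this map fixes $u$. We eliminate $\Delta_\omega\psi_u$ between \eqref{polar} and \eqref{gci}, and find at $v=s\omega$
\[
L_u\psi_u+P_uv=\frac{s-1}{s^2}\Big\{(u\cdot\nabla_\omega)\psi_u(\omega)+(1+s+s^2)P_u\omega\Big\}.
\]
The factor $s-1$ also appears in $a\cdot\nabla_v=\alpha s(1-s^2)\partial_s$. We therefore set
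\[
\varphi_u(s\omega)=\frac1\alpha\int_1^s\frac{(u\cdot\nabla_\omega)\psi_u(\omega)+(1+\tau+\tau^2)P_u\omega}{\tau^3(1+\tau)}\dd\tau .
\]
This field is smooth for $v\ne0$ and odd. By Lemma \ref{poisson}, both $\psi_u$ and $\varphi_u$ depend continuously on $u\neq0$. By construction,
\[
a\cdot\nabla_v\psi_u=0,\qquad a\cdot\nabla_v\varphi_u+L_u\psi_u=-P_uv,
\]
and \eqref{keyid} follows.
\end{proof}

We next relate $\psi_u$ to $\chi$. Given a unit vector $\Omega$, we use the coordinates
\begin{equation}\label{coord}
\omega=r\big(c\,\Omega+\sqrt{1-c^2}\,E\big),\qquad c\in[-1,1],\quad E\perp\Omega,\quad|E|=1 .
\end{equation}

\begin{lemma}\label{profile}
Equation \eqref{ode} has a unique solution $\chi\in C([-1,1])\cap C^2(]-1,1[)$ with $\chi(\pm1)=0$, and $\chi>0$ on $]-1,1[$. If $u=\frac{\sigma l}r\Omega$, then $\psi_u(\omega)=\chi(c)E$.
\end{lemma}

\begin{proof}
Apply \eqref{sym} to the map equal to $I_d$ on $\mathrm{span}\{\Omega,E\}$ and to $-I_d$ on its orthogonal complement. This map fixes $\omega$, hence also $\psi_u(\omega)$. As $\psi_u\perp\Omega$, the vector $\psi_u(\omega)$ is a multiple of $E$. The orthogonal maps fixing $\Omega$ act transitively on the vectors $E$, so the coefficient is a function $\chi(c)$. It is continuous on $[-1,1]$ and smooth inside. It vanishes at $\pm1$ because $\psi_u$ is odd.

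In the coordinates \eqref{coord} we have
\[
A_u=\frac\sigma{r^2}\Big\{\frac1w\,\partial_c\big(w(1-c^2)\partial_c\big)+\frac{\Delta_E}{1-c^2}\Big\},
\qquad w=e^{lc}(1-c^2)^{\frac{d-3}2}.
\]
Here $\Delta_E$ is the Laplacian on the unit sphere of $\Omega^\perp$, taken to be zero if $d=2$. Since $\Delta_EE=-(d-2)E$ and $P_u\omega=r\sqrt{1-c^2}\,E$, equation \eqref{gci} multiplied by $w$ is \eqref{ode}.

The left side of \eqref{ode} has the form $-(p\chi')'+q\chi$ with $p>0$ and $q\ge0$, and the right side is positive. Hence $\chi$ has no non positive interior minimum, and $\chi>0$ on $]-1,1[$. Finally, let $z$ be the difference of two solutions. On a component of $\{z>0\}$ the function $pz'$ is non decreasing, which is impossible since $z$ vanishes at both ends. The same applies to $-z$, so $z=0$.
\end{proof}

\begin{remark}
For $d\ge3$, no boundary condition is stated for $\chi$ in \cite{BC}. It is defined there as the profile of the zero mean $H^1$ solution of \eqref{gci}. It is therefore the function above, and the constants $k_d$ agree.
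\end{remark}

\section{The fluid equations}\label{S4}

We use the following consequence of the Banach--Steinhaus theorem \cite[Theorem 2.1.8]{H}. A pointwise limit $F$ of distributions $F_n$ is a distribution, and $\pair{F_n}{\phi_n}\to\pair F\phi$ whenever $\phi_n\to\phi$ in $C_c^\infty$.

\begin{proof}[Proof of Theorem \ref{main} in case (A)]
Fix $(t,x)$ with $t>0$, and put
\[
f^\eps=f+\eps f^{(1)}+\eps^2f^{(2)},\qquad u^\eps=u[f^\eps],\qquad
g^\eps=\frac1\eps Q(f^\eps)-\frac1{\eps^2}\Div_v(af^\eps).
\]
Then $f^\eps\to f$ and $u^\eps\to u$. The equations \eqref{hier} say that the terms of order $\eps^{-2}$ and $\eps^{-1}$ in $g^\eps$ vanish, and that
\[
g^\eps\to g:=\partial_tf+\Div_x(vf).
\]
All supports lie in a fixed compact subset of $\R^d\setminus\{0\}$. Thus, for every $\phi\in C^\infty(\R^d\setminus\{0\})$,
\begin{equation}\label{weak}
\pair{g^\eps}\phi=\pair{f^\eps}{\frac1{\eps^2}\,a\cdot\nabla_v\phi+\frac1\eps L_{u^\eps}\phi}.
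\end{equation}

\emph{Step 1. The equilibrium and the continuity equation.}
Take $\phi=(|v|^2-r^2)^2$ in \eqref{weak}, multiply by $\eps^2$ and let $\eps\searrow0$. We get $\pair f{|v|^2(|v|^2-r^2)^2}=0$, so $f$ is supported in $\rS$.

Next take $\phi$ homogeneous of degree zero and multiply by $\eps$. In the limit, $\pair f{L_u\phi}=0$. Propositions \ref{equi} and \ref{root} give $f=\rho M_{ru/\sigma}\dd\omega$ and $|u|\in\{0,\sigma l/r\}$, at every $(t,x)$. The function $t\mapsto|u(t,x)|$ is continuous, and it has a non zero limit at $t=0$ by \eqref{conv}. Hence
\[
u=\frac{\sigma l}r\,\Omega,\qquad f=\rho M_{l\Omega}\dd\omega,
\]
where $\Omega$ is a $C^1$ field of unit vectors, and \eqref{conv} gives \eqref{init}. The choice $\phi=1$ gives $\pair g1=0$, which is \eqref{mass}.

\emph{Step 2. Cancellation of the singular terms.}
For small $\eps$ we have $u^\eps\ne0$, and we take $\phi=\psi_{u^\eps}+\eps\varphi_{u^\eps}$. Since $\pair{f^\eps}v$ is parallel to $u^\eps$, we have $\pair{f^\eps}{P_{u^\eps}v}=0$. So \eqref{keyid} and \eqref{weak} yield
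\[
\pair{g^\eps}{\psi_{u^\eps}+\eps\varphi_{u^\eps}}=\pair{f^\eps}{L_{u^\eps}\varphi_{u^\eps}}.
\]
Letting $\eps\searrow0$, we obtain $\pair g{\psi_u}=\pair f{L_u\varphi_u}$. The orthogonal map $I_d-2P_u$ fixes $u$, so it preserves $f$ and commutes with $L_u$. Thus $L_u\varphi_u$ is odd, and
\begin{equation}\label{balance}
\pair g{\psi_u}=0 .
\end{equation}

\emph{Step 3. The equation for the orientation.}
Use the coordinates \eqref{coord}, with $c=\cos\theta$, and write
\[
D=\partial_t+\omega\cdot\nabla_x=\partial_t+rc\,\Omega\cdot\nabla_x+r\sin\theta\,E\cdot\nabla_x .
\]
The normalization of $M_{l\Omega}$ does not depend on $\Omega$, and the derivatives of $\Omega$ are orthogonal to $\Omega$. Therefore
\[
g=\big(D\rho+l\rho\sin\theta\,E\cdot D\Omega\big)M_{l\Omega}\dd\omega .
\]
Since $\psi_u=\chi(c)E$, only the part of the bracket which is odd in $E$ contributes to \eqref{balance}. This part is $\sin\theta\,E\cdot X(c)$, where
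\[
X(c)=l\rho\big\{\partial_t\Omega+rc\,(\Omega\cdot\nabla_x)\Omega\big\}+rP_u\nabla_x\rho\ \in\Omega^\perp .
\]
The mean of $E\otimes E$ over the unit sphere of $\Omega^\perp$ is $P_u/(d-1)$, and $\mathrm d\omega$ is proportional to $\sin^{d-2}\theta\dd\theta\dd E$. So \eqref{balance} reads
\[
\int_0^\pi X(\cos\theta)\,e^{l\cos\theta}\chi(\cos\theta)\sin^{d-1}\theta\dd\theta=0 .
\]
As $X$ is affine and $\chi>0$, this says that $X(k_d)=0$. Dividing by $l\rho$ gives \eqref{orient}.
\end{proof}

\begin{remark}\label{setting}
In \cite{BC}, the terms of the expansion are treated as bounded measures with no mass at $v=0$. The support condition in (A) is then automatic. Indeed, let $F$ be a bounded measure with $\Div_v(aF)=0$ in $\{|v|\ne0,r\}$. In the variables $v=s\omega$, the measure $s(1-s^2)F$ is independent of $s$ on $]0,1[$ and on $]1,+\infty[$. It must vanish there, since $1/(1-s^2)$ is not integrable on either side of $s=1$. Applying this to the three equations \eqref{hier} in turn shows that $f,f^{(1)},f^{(2)}$ are supported in $\rS$.

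We allow distributions in (A) because $Q(f)$ contains a second normal derivative of a surface measure. The term $\Div_v(af^{(1)})$ cannot balance it if $f^{(1)}$ is a measure.
\end{remark}

\begin{remark}
The conditions at $t=0$ in \eqref{conv} serve only to obtain \eqref{init} and to exclude $u=0$. The rest of the proof is local in $(t,x)$. It gives \eqref{mass} and \eqref{orient} on any open set where (A) or (B) holds and $\rho u\ne0$, for instance after an initial layer.
\end{remark}

\appendix
\section{Concentration of solutions near the sphere}

In case (B), the measures $f^\eps$ may charge every neighborhood of $v=0$, where our test functions are singular. The following estimate allows us to truncate them. We now put $g^\eps=\partial_tf^\eps+\Div_x(vf^\eps)$ and $u^\eps=u[f^\eps]$. At each $(t,x)$ we again have $f^\eps\to f$, $g^\eps\to g$ and $u^\eps\to u$. Equation \eqref{weak} is the weak form of \eqref{kin}, valid for the test functions in (B).

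\begin{lemma}\label{conc}
Assume (B) and $\rho>0$. At every $(t,x)$ with $t>0$, the measure $f$ is supported in $\rS$, and for every $\delta>0$
\[
\int_{||v|-r|\ge\delta}\Big(\eps+\frac{|v|^2}{1+|v|}\Big)\dd f^\eps(v)=o(\eps^2).
\]
\end{lemma}

\begin{proof}
Put $m=\sqrt{1+|v|^2}$, $m_0=\sqrt{1+r^2}$ and $y=1/m_0-1/m$. The function $y$ vanishes exactly on $\rS$. Since $\nabla y=v/m^3$, its powers are admissible test functions, and
\[
a\cdot\nabla y=-by,\qquad b=\beta m_0(m+m_0)\frac{|v|^2}{m^2}.
\]
The weight $b$ is comparable to $|v|^2/(1+|v|)$. For $k=2,4,6$ we have
\[
L_{u^\eps}(y^k)=y^{k-2}\big\{\sigma k(k-1)|\nabla y|^2+ky\,L_{u^\eps}y\big\}.
\]
At $v=0$ the braces equal $kd\sigma y(0)<0$. As $u^\eps$ is bounded, they are bounded on $\R^d$ and stay below a negative constant near $0$, uniformly for small $\eps$. They are therefore at most $Cb-\gamma$, for some constants $C,\gamma>0$. With $N_k=\pair{f^\eps}{by^k}$, equation \eqref{weak} gives
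\[
kN_k+\gamma\eps\pair{f^\eps}{y^{k-2}}\le C\eps N_{k-2}-\eps^2\pair{g^\eps}{y^k}.
\]
By (B), the quantities $\pair{g^\eps}{y^k}$ are bounded. So is $N_0$, because $b$ is comparable to $v\cdot(v/m)$ and $v/m\in C_b^\infty$.

Taking $k=2$ gives $N_2=O(\eps)$. Taking $k=4$ then gives $N_4=O(\eps^2)$ and $\pair{f^\eps}{y^2}=O(\eps)$. Hence $f$ is supported in $\rS$, at every $(t,x)$. The moments $\pair f{y^6}$ and $\pair f{vy^6}$ thus vanish identically, so $\pair{g^\eps}{y^6}\to0$. Taking $k=6$ now gives $N_6+\eps\pair{f^\eps}{y^4}=o(\eps^2)$. This proves the lemma, since $|y|$ has a positive lower bound on $\{||v|-r|\ge\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (B)]
Lemma \ref{conc} gives the support of $f$, and the test function $\phi=1$ is admissible. Choose $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near $\rS$. Multiply by $\zeta$ the homogeneous test functions of Step 1 and the test function of Step 2. This changes the argument in two places.

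First, \eqref{weak} acquires terms containing derivatives of $\zeta$. They are uniformly $O(\eps^{-2})$ and are supported in a fixed compact set disjoint from $\{0\}\cup\rS$. By Lemma \ref{conc}, this set has mass $o(\eps^2)$ for $f^\eps$, so these terms contribute $o(1)$.

Second, the term which vanished exactly in Step 2 becomes
\[
-\frac1\eps\pair{f^\eps}{\zeta P_{u^\eps}v}=\frac1\eps\pair{f^\eps}{(1-\zeta)P_{u^\eps}v}.
\]
It tends to zero by Lemma \ref{conc}, because $\eps|v|\le\eps+|v|^2/(1+|v|)$ for $\eps\le1$.

The limits $f$ and $g$ are supported in $\rS$, and $\zeta=1$ near this sphere. So the conclusions of Steps 1 and 2 hold, and Step 3 is unchanged.
\end{proof}

\end{document}
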